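# Summation of the semiclassical series for the form factor of diffractive systems

Claude

*Autonomous unpublished manuscript*

## Abstract

The two-point correlation form factor $K(\tau)$ of a Poisson spectrum perturbed by a small impurity is computed at all times, for any diffraction coefficient with finitely many partial waves. It is expressed through the fixed point of an explicit self-map of a half-plane, and for a point scatterer it is a single integral. It is proved that the diffractive-orbit series of Bogomolny and Giraud converges near $\tau=0$, and that its sum continues analytically along the whole positive axis to the exact form factor. For a point scatterer with periodic boundary conditions the radius of convergence is at least $jJ_1(j)/2=0.6242\ldots$, where $j$ is the first zero of $J_0$. Equality holds exactly at infinite coupling, which is the case of star graphs.

## 1 Introduction

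The energy levels of a generic integrable system are expected to follow Poisson statistics [1], and those of a chaotic system random matrix statistics [2]. An integrable billiard containing a small impurity [3] follows neither. It is one of the few models in which the sum over pairs of classical orbits can be carried out to all orders.

For a constant diffraction coefficient and Poisson unperturbed levels, Bogomolny, Gerland and Schmit [4] wrote the two-point correlation function as an oscillatory double integral. Bogomolny and Giraud [5] obtained every term of the expansion of $K(\tau)$ in powers of $\tau$ from diffractive orbits. They also treated angle-dependent diffraction coefficients, for which they had no exact solution to compare with. The lowest orders were found in [6] as well. At infinite coupling and with periodic boundary conditions, the series is the one derived by Berkolaiko and Keating for star graphs [7].

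These expansions are formal, and even a convergent expansion need not determine the form factor. For the Gaussian ensembles it ceases to do so at the Heisenberg time, where $K(\tau)$ is singular. The closest earlier study of this question is that of Berkolaiko, Bogomolny and Keating [8] (see also [9]). It concerns star graphs, for which it gives $K$ as a double integral. Padé approximants suggested that there is no singularity on the positive axis. A stationary point analysis gave a logarithmic singularity of modulus $0.624$, together with its amplitude. It was proved there that this point is the nearest among those coming from one particular line. That it is the nearest of all was supported numerically.

Our aim is to sum the series and to settle its convergence. We obtain three results.

1. For any impurity with finitely many channels, we give an exact formula for $K(\tau)$ at all $\tau\ge0$. It shows that $K$ is analytic on $[0,\infty)$ and that the series of [5] is its Taylor series (Theorem 1).
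2. For a point scatterer of any strength, with periodic or Dirichlet boundary conditions, the formula reduces to one integral (Theorem 2).
3. For periodic boundary conditions and any strength, we confine all complex singularities to an explicit set. This gives the sharp lower bound on the radius of convergence and proves the prediction of [8] (Theorem 3).

As in [4], the unperturbed levels are taken to be a Poisson process. For a rectangle this is the Berry–Tabor conjecture, which we do not prove (see [10] for its two-point version). Our statements about the series itself do not depend on this conjecture.

Several ingredients are borrowed. The function $\Psi$ of Section 3 is the exponent of [4, 8] at rotated arguments, and versions of the identities (6) appear there. The rule for averaging analytic functions of the Green function is the Cauchy property of [11]. The use of a fixed point is modelled on subordination in free probability [12].

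The paper is organized as follows. Section 2 defines the model and recalls the series. Section 3 introduces a generating function and proves the positivity property on which the rest depends. The series is summed in Section 4. Section 5 treats a constant diffraction coefficient, and Section 6 the complex singularities for periodic boundary conditions. The comparison with the coefficients of [5] is made in the Appendix.

## 2 Secular equation for diffractive systems

The unperturbed levels $e_n$ form a Poisson process of unit intensity. Each level carries an independent copy $B_n$ of a random non-negative $N\times N$ matrix $B$, which describes its eigenfunctions in the $N$ scattering channels. Angular brackets denote the average over $B$. We assume that $\langle B\rangle=1$ and $\|B\|\le b$.

The impurity is specified by a Hermitian matrix $A$, or equivalently by $\Gamma=(\frac12+iA)^{-1}$. The relation $\Gamma+\Gamma^*=\Gamma\Gamma^*$ is the optical theorem. The perturbed levels are the zeros of $\det W$, where

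$$W(z)=iA+\frac1{2\pi i}\lim_{M\to\infty}\sum_{|e_n|<M}\frac{B_n}{e_n-z}.\tag{1}$$

For $\operatorname{Im}z>0$ this matrix has finite moments, is stationary in $\operatorname{Re}z$, and has positive definite real part. Put $L(z)=\log\det W(z)$. The level density is

$$d(E)=\sum_n\delta(E-e_n)+\xi'(E),\qquad \xi(E)=-\frac1\pi\operatorname{Im}L(E+i0).\tag{2}$$

The bounded step function $\xi$ jumps up at the zeros of $\det W$ and down at its poles. When $B$ has rank one, (2) counts the perturbed levels. For degenerate levels it follows the convention of [5], where each multiplet contributes once to the mean density.

The form factor is the even function defined by

$$\operatorname{Var}\int\phi(E)\,d(E)\,dE=\int|\hat\phi(\tau)|^2K(\tau)\,d\tau,\qquad \hat\phi(\tau)=\int\phi(E)e^{2\pi iE\tau}dE.\tag{3}$$

The cases considered in [5] are the following.

*Constant diffraction coefficient* $\mathcal D=\lambda/(1+i\lambda/4)$. Here $N=1$, and we write $B=r$, $\Gamma=\gamma=i\mathcal D/2$ and $A=\kappa=-2/\lambda$. For periodic boundary conditions $r=1$. For Dirichlet conditions $r=4\sin^2\phi_1\sin^2\phi_2$, with independent uniform angles. Star graphs correspond to $r=1$, $\kappa=0$.

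*Non-constant coefficient* $\mathcal D(\varphi,\varphi')=\sum_{a,a'}e^{-ia\varphi}t_{aa'}e^{ia'\varphi'}$, with a finite sum. Here $\Gamma=it/2$, after removal of the channels that do not scatter, and $B=UU^*$. For periodic conditions $U(\varphi)$ has entries $\frac12e^{ia\varphi_\alpha}$, where $\varphi_\alpha$ runs over the four directions $\pm\varphi$, $\pm(\pi-\varphi)$. For Dirichlet conditions this matrix is applied to the vector $V$ of four phase factors of [5], the phases being uniform. The effective diffraction coefficient of [5], multiplied by $i/8$, is then $U(\varphi)^*\Gamma U(\varphi')$.

In this notation the series of [5] reads

$$K(\tau)=\Big\langle\big|1+\operatorname{tr}(e^{-\tau\Gamma B}-1)\big|^2\Big\rangle+\sum_{p\ge2}\frac1{p!}\sum_{m_i,n_i\ge1}\frac{(-1)^{m+n}\,\tau^{m+n-p+1}}{mn\,(m+n-p-1)!}\,\big\langle\mathcal R_{\mathbf m}\overline{\mathcal R_{\mathbf n}}\big\rangle\prod_{i=1}^p\binom{m_i+n_i-2}{m_i-1}.\tag{4}$$

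Here $m=\sum m_i$ and $n=\sum n_i$. The quantity $\mathcal R_{\mathbf m}$ is the sum of $\operatorname{tr}(\Gamma B_{i_1}\cdots\Gamma B_{i_m})$ over all words in which the letter $i$ occurs $m_i$ times, with $B_1,\dots,B_p$ independent. Each power of $\tau$ receives finitely many terms.

Below, $c$ and $C$ denote positive constants that may depend on the impurity.

## 3 Generating function

### 3.1 Explicit form

Let $Z$ be the difference of two independent Poisson variables with means $x$ and $y$. Put $\sigma=x+y$, $\Delta=x-y$, $\rho=\sqrt{xy}$, and define

$$\begin{gathered}\Psi(x,y)=\tfrac12\mathbb E|Z|=e^{-\sigma}\sum_{n\ge1}n\,\frac{x^n+y^n}{2\rho^n}\,I_n(2\rho),\\ q=\mathbb E\operatorname{sgn}Z,\qquad P_0=e^{-\sigma}I_0(2\rho),\qquad P_1=e^{-\sigma}\rho I_1(2\rho).\end{gathered}\tag{5}$$

These are entire functions of $(x,y)$. One has $P_0=\operatorname{Prob}(Z=0)$ and $P_1=x\operatorname{Prob}(Z=-1)=y\operatorname{Prob}(Z=1)$.

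The derivatives of $\mathbb Eh(Z)$ in $x$ and $y$ are $\mathbb E[h(Z\pm1)-h(Z)]$. Moreover $\mathbb E[Zh(Z)]=x\mathbb Eh(Z+1)-y\mathbb Eh(Z-1)$. These rules give

$$\begin{gathered}\partial_x\Psi=\tfrac12(P_0+q),\qquad \partial_y\Psi=\tfrac12(P_0-q),\qquad (x\partial_x+y\partial_y)\Psi=\Psi-P_1,\\ (x\partial_x+y\partial_y)q=\Delta P_0,\qquad (x\partial_x-y\partial_y)q=\sigma P_0+2P_1.\end{gathered}\tag{6}$$

In particular,

$$q=\Delta\int_0^1e^{-t\sigma}I_0(2t\rho)\,dt.\tag{7}$$

Take $z=is/4\pi$ with $s>0$, and substitute $e=(s/4\pi)\cot(\vartheta/2)$. Then $s/(2\pi i(e-z))=1-e^{i\vartheta}$ and $|de|=(s/4\pi)\,d\vartheta/(1-\cos\vartheta)$. We also have

$$\mathbb Ee^{i\vartheta Z}=e^{-x(1-e^{i\vartheta})-y(1-e^{-i\vartheta})},\qquad \mathrm{p.v.}\!\int_{-\pi}^{\pi}\frac{1-e^{in\vartheta}}{1-\cos\vartheta}\,d\vartheta=2\pi|n|.$$

Campbell's formula [13] therefore gives, for non-negative matrices $X$ and $Y$,

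$$\mathbb E\,e^{-s\operatorname{tr}(XW+YW^*)}=e^{-s\Phi(X,Y)},\tag{8}$$

where

$$\Phi(X,Y)=\big\langle\Psi(\operatorname{tr}BX,\operatorname{tr}BY)\big\rangle+i\operatorname{tr}A(X-Y).\tag{9}$$

The function $\Phi$ is entire. Its linear part is $\Phi_0=\operatorname{tr}X\Gamma^{-1}+\operatorname{tr}Y(\Gamma^*)^{-1}$, and $\Phi=\Phi_0$ when $X=0$ or $Y=0$.

### 3.2 Positivity

Let $x$ and $y$ lie on the positive imaginary axis. Write $\sigma=ih$, $\Delta=i\ell$ and $\nu=\sqrt{h^2-\ell^2}$. Then $\Psi$ is even in $\ell$, and (6) and (7) give

$$\begin{gathered}\Psi\big|_{\ell=0}=\frac i2\int_0^he^{-iv}J_0(v)\,dv=\frac{ih}2e^{-ih}\big(J_0(h)+iJ_1(h)\big),\\ \partial_\ell\Psi=-\frac\ell2\int_0^1e^{-ith}J_0(t\nu)\,dt.\end{gathered}\tag{10}$$

For $0<\nu\le h$, Bessel's integral shows that

$$\int_0^1\sin(th)J_0(t\nu)\,dt=\frac1\pi\int_0^\pi\frac{1-\cos(h+\nu\cos\phi)}{h+\nu\cos\phi}\,d\phi>0.\tag{11}$$

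Hence

$$\operatorname{Im}\Psi\ \ge\ g(h):=\frac12\int_0^hJ_0(v)\cos v\,dv,\tag{12}$$

with equality only for $\ell=0$.

Write the positive zeros of $J_0$ as $j_k=k\pi-\theta_k$. By Sturm comparison and the Hankel asymptotics [14], $\theta_k$ increases from $\theta_1=0.7367\ldots$ towards $\pi/4$. The numbers

$$C_k=\tfrac12j_k|J_1(j_k)|$$

increase to infinity, since $\big(h^2(J_0^2+J_1^2)\big)'=2hJ_0^2$.

The local minima of $g$ on $(0,\infty)$ are the points $j_k$, and $g(j_k)=C_k\sin\theta_k$ by (10). Thus $g>0$, and $g(h)>g(j_1)$ for $h>j_1$. Since $g\sim h/2$ at zero and $g\sim\frac12\sqrt{h/\pi}$ at infinity, we obtain $g(h)\ge ch/\sqrt{1+h}$.

Now let $(X,Y)$ range over the compact set $\mathcal K$ defined by $X,Y\ge0$ and $\frac12\le\operatorname{tr}(X+Y)\le2$. Put

$$f(u)=\Phi(uX,uY),\qquad w(u)=f(u)/u,\qquad w(0)=\Phi_0.$$

At arguments $(ux,uy)$ with $x,y\ge0$ and $\operatorname{Re}u\ge0$, one has $|e^{-\sigma}\rho^{-n}I_n(2\rho)|\le1$. Inserting the integral representation of $I_0$ in (7) gives $|q|\le2$ there. So $f'$ and $w$ are bounded in the right half-plane, and all derivatives of $\Phi$ at $(uX,uY)$ grow at most polynomially.

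The term with $A$ contributes only to the imaginary part of $w$. For real $t$, (12) and the assumptions on $B$ therefore give $\operatorname{Re}w(it)\ge c(1+|t|)^{-1/2}$. The minimum principle for bounded harmonic functions yields

$$\operatorname{Re}w(u)\ \ge\ \operatorname{Re}w_1(u)>0,\qquad w_1(u)=\frac c{\sqrt{1+u}},\qquad \operatorname{Re}u\ge0.\tag{13}$$

In particular $\operatorname{Re}\Phi\ge c\sqrt{\operatorname{tr}(X+Y)}$ for large non-negative arguments.

## 4 Summation of the series

### 4.1 Laplace transform

We use two classical formulas on the cone of positive Hermitian matrices [15, Ch. VII]. For $\operatorname{Re}W>0$ and $a>N-1$,

$$\int_{X>0}(\det X)^{a-N}e^{-\operatorname{tr}XW}dX=G_N(a)(\det W)^{-a},$$

where $G_N$ is a product of gamma functions. For smooth $F$ whose derivatives decay rapidly on the cone,

$$\int_{X>0}\det(-\partial_X)^NF\,dX=G_N(N)F(0).$$

The operator is normalized by $\det(-\partial_X)e^{-\operatorname{tr}XW}=\det W\,e^{-\operatorname{tr}XW}$. Define

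$$\mathcal TF=\frac1{G_N(N)}\int_{X>0}\Big(\log\det X-\frac{G_N'(N)}{G_N(N)}\Big)\det(-\partial_X)^NF(X)\,dX.\tag{14}$$

Differentiating the first formula at $a=N$ gives $\mathcal Te^{-\operatorname{tr}XW}=-\log\det W$. The second formula gives $\mathcal TF(\lambda\,\cdot)=\mathcal TF-NF(0)\log\lambda$.

Let $\mathcal T_2$ denote $\mathcal T$ applied in both $X$ and $Y$. It is thus invariant under dilations on functions that vanish whenever $X=0$ or $Y=0$.

The expectation may be exchanged with $\mathcal T$ and $\mathcal T_2$. Indeed, the derivatives only produce polynomials in $W$ and $W^*$. By the Cauchy–Schwarz inequality and (8), the resulting expectations are bounded by $C\exp(-\frac s2\Phi(X+Y,X+Y))$, which decays by (13).

Setting $Y=0$ in (8) gives the Cauchy property: for a constant matrix $M$ with $\operatorname{Re}M\ge0$,

$$\mathbb E\log\det(W+M)=\log\det(\Gamma^{-1}+M).$$

In the same way $\mathbb E(L-\mathbb EL)^2=0$. Keeping both $X$ and $Y$, we get at $z=is/4\pi$

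$$V(s):=\mathbb E|L-\mathbb EL|^2=\mathcal T_2\big[e^{-s\Phi}-e^{-s\Phi_0}\big].\tag{15}$$

In (3) choose the Lorentzian $\phi_s$ of half-width $s/4\pi$, for which $\hat\phi_s=e^{-s|\tau|/2}$. The unperturbed term of (2) contributes $2\int_0^\infty e^{-s\tau}d\tau$ to the variance. Since $\int\phi_s\xi=-\operatorname{Im}L/\pi$, we also have

$$\operatorname{Var}\int\phi_s\,\xi\,dE=\frac{V(s)}{2\pi^2}.\tag{16}$$

It remains to find the cross term. Add one level $(e,B)$ to the process. By the Cauchy property, the mean change of $L(z)$ is $\log\det(1+\Gamma B/\zeta)$, where $\zeta=2\pi i(e-z)$. The eigenvalues of $\Gamma B$ have non-negative real parts. So the mean change of $\int\phi_s\xi'=-\operatorname{Im}L'(z)/\pi$ is

$$2\operatorname{Re}\int_0^\infty e^{-\zeta\tau}\operatorname{tr}(e^{-\tau\Gamma B}-1)\,d\tau.$$

By Mecke's formula [13], the covariance is the integral of this quantity against $\phi_s(e)\,de$, averaged over $B$:

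$$\operatorname{Cov}\Big(\sum_n\phi_s(e_n),\int\phi_s\xi'\Big)=2\operatorname{Re}\int_0^\infty e^{-s\tau}\big\langle\operatorname{tr}(e^{-\tau\Gamma B}-1)\big\rangle\,d\tau.\tag{17}$$

### 4.2 The fixed point

To invert the Laplace transform (15) we solve $f(u)=\tau$, that is,

$$u=\frac\tau{w(u)},\qquad\operatorname{Re}u>0.\tag{18}$$

Let $\tau>0$. By (13), the right-hand side maps the closed right half-plane into the open one, and its modulus is at most $C\tau\sqrt{1+|u|}$. It therefore maps a large half-disc into itself and has a fixed point. It is not an automorphism of the half-plane. By the Schwarz–Pick lemma the fixed point $u(\tau)$ is unique, and iteration of (18) converges to it. Moreover $c\tau\le|u(\tau)|\le C\tau(1+\tau)$.

We need a lower bound for $f'=w+uw'$ at this point. The Schwarz–Pick lemma applied to $w-w_1$, and a direct estimate for $w_1$, give

$$|w'-w_1'|\le\frac{\operatorname{Re}(w-w_1)}{\operatorname{Re}u},\qquad |w_1'|\le\frac{\operatorname{Re}w_1}{\sqrt2\,\operatorname{Re}u}.$$

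At the fixed point $|u|/\operatorname{Re}u=|w|/\operatorname{Re}w$. Hence

$$|f'(u(\tau))|\ge(1-2^{-1/2})\operatorname{Re}w_1(u(\tau))\ge\frac c{1+\tau}.\tag{19}$$

Define

$$\Lambda(\tau;X,Y)=\log w(0)-\log w(u(\tau))=\log\frac{\Phi_0\,u(\tau)}{\tau}.$$

By the implicit function theorem, this function is holomorphic near $[0,\infty)\times\mathcal K$. At $\tau=0$ one uses $u(\tau)\to0$ and $\operatorname{Re}\Phi_0\ge\frac14$. By (19), each of its derivatives grows at most polynomially in $\tau$. It is homogeneous of degree zero in $(X,Y)$, and it vanishes for $\tau=0$, for $X=0$ and for $Y=0$.

We claim that

$$\int_0^\infty\big(e^{-sf(u)}-e^{-s\Phi_0u}\big)\frac{du}u=s\int_0^\infty e^{-s\tau}\Lambda(\tau;X,Y)\,d\tau.\tag{20}$$

Replace $w$ by $w+\lambda$ with $\operatorname{Re}\lambda\ge0$, and change $f$ and $\Phi_0$ accordingly. The bound (13) still holds. By dominated convergence, both sides of (20) are holomorphic for $\operatorname{Re}\lambda>0$ and continuous at $\lambda=0$. It suffices to treat large real $\lambda$.

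In that case the curve $u(\tau)$ lies in the sector $|\arg u|\le\pi/8$, where $\operatorname{Re}f\ge c|u|$. Integration by parts turns the left-hand side into

$$s\int_0^\infty\big(f'e^{-sf}-\Phi_0e^{-s\Phi_0u}\big)\log u\,du.$$

Move the contour of the first term to the curve $u(\tau)$, and that of the second to the ray $u=\tau/\Phi_0$. This proves (20).

### 4.3 Two-point correlation form factor

Fix a smooth function $\chi$ supported in $(\frac12,2)$ with $\int\chi(t)\,dt/t=1$. Write $\chi_u=\chi(\operatorname{tr}(X+Y)/u)$ and $H=e^{-s\Phi}-e^{-s\Phi_0}$. Dilation invariance gives

$$\mathcal T_2H=\int_0^\infty\mathcal T_2[\chi_uH]\,\frac{du}u=\mathcal T_2\Big[\chi_1\int_0^\infty H(uX,uY)\,\frac{du}u\Big].$$

To justify the first equality, note that the part $u<\epsilon$ of the partition of unity becomes, after a dilation, a fixed cutoff multiplied by $H(\epsilon X,\epsilon Y)$. This tends to zero with all its derivatives. The part with large $u$ tends to zero by (13).

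Define

$$\Lambda(\tau)=\mathcal T_2\big[\chi_1\,\Lambda(\tau;X,Y)\big].\tag{21}$$

Then (15) and (20) give $V(s)=\int_0^\infty e^{-s\tau}\Lambda'(\tau)\,d\tau$. By (16) and the uniqueness of Laplace transforms, $\xi$ has spectral density $\Lambda'(|\tau|)/4\pi^2$. So $\xi'$ has spectral density $\tau^2\Lambda'(|\tau|)$. Adding the unperturbed term and twice (17), we obtain

$$K(\tau)=1+\big\langle\operatorname{tr}(e^{-\tau\Gamma B}-1)\big\rangle+\big\langle\operatorname{tr}(e^{-\tau B\Gamma^*}-1)\big\rangle+\tau^2\Lambda'(\tau).\tag{22}$$

There is also an explicit disc of convergence. Normalize $\operatorname{tr}(X+Y)=1$, so that $|\Phi_0|\ge\frac12$. Since $\partial_x\partial_y\Psi=-P_0$, we have $|\Psi-\sigma/2|\le|xy|e^{2(|x|+|y|)}$. It follows that

$$|w(u)-w(0)|\le\tfrac14b|u|e^{2b|u|}<\tfrac16\qquad\text{for }|u|\le\frac1{3b}.$$

By Rouché's theorem, $uw(u)=\tau$ has exactly one root in this disc whenever $|\tau|<1/(9b)$. The root is simple, and for small $\tau>0$ it is the fixed point. So $\Lambda$ is holomorphic for $|\tau|<1/(9b)$. Its Taylor coefficients are computed in the Appendix. We have proved the following.

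**Theorem 1.** *For every impurity of Section 2, the form factor exists and is given for all $\tau\ge0$ by (18), (21) and (22). It extends holomorphically to a neighbourhood of $[0,\infty)$ that contains the disc $|\tau|<1/(9b)$. Its Taylor series at zero is the semiclassical series (4).*

Thus no impurity with finitely many channels produces a singularity at the Heisenberg time or at any other positive time. The diffractive orbits determine $K$ completely.

## 5 Constant diffraction coefficient

For $N=1$, integration by parts gives $\mathcal TF=\int_0^\infty F\,dx/x$ whenever $F(0)=0$. Put $x=\rho e^\omega$ and $y=\rho e^{-\omega}$. Then $dx\,dy/xy=2\,d\omega\,d\rho/\rho$, and the cutoff in (21) integrates to one. Equation (18) becomes

$$\big\langle\Psi(r\rho e^\omega,r\rho e^{-\omega})\big\rangle+2i\kappa\rho\sinh\omega=\tau,\qquad\operatorname{Re}\rho>0.\tag{23}$$

By (6), its solution satisfies $\partial_\tau\log\rho=1/(\tau-P)$, where

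$$P(\omega,\tau)=\big\langle r\rho\,I_1(2r\rho)\,e^{-2r\rho\cosh\omega}\big\rangle.$$

Substitution in (22) gives the final formula.

**Theorem 2.** *For a point scatterer of any strength and any bounded distribution of $r\ge0$ with mean one, equation (23) has exactly one solution for each real $\omega$ and each $\tau>0$. For all $\tau>0$,*

$$K(\tau)=\big\langle e^{-\gamma r\tau}+e^{-\bar\gamma r\tau}\big\rangle-1+\tau Q(\tau),\qquad Q(\tau)=2\int_{-\infty}^{\infty}\frac{P(\omega,\tau)}{\tau-P(\omega,\tau)}\,d\omega.\tag{24}$$

The integrand is smooth and decays like $e^{-2|\omega|}$. For $\kappa=0$ the root is real.

As a check, take $r=1$ and $\kappa=0$. Reversion of the power series (23) in $\rho$ gives

$$K(\tau)=1-4\tau+8\tau^2-\tfrac83\tau^3-\tfrac{16}5\tau^5+O(\tau^6),$$

in agreement with Eq. (14) of [8].

## 6 Periodic boundary conditions

In this section $r=1$, so that $\Phi=\Psi+i\kappa\Delta$ is an entire function on $\mathbb C^2$. We write $j=j_1$, $\theta=\theta_1$, and

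$$R_*=C_1=0.6242\ldots,\qquad\tau_*=R_*e^{i\theta}.$$

### 6.1 Critical values

By (6), the critical points of $\Phi$ are the solutions of $P_0=0$, $q=-2i\kappa$, and at such a point $\Phi=P_1$. The first equation means that $4xy=-j_k^2$ for some $k$. By (7), the set of critical values is

$$\Sigma_\kappa=\Big\{-\tfrac12j_kJ_1(j_k)e^{-\sigma}\ :\ k\ge1,\ q_k(\sigma)^2=-4\kappa^2\Big\},\tag{25}$$

where

$$q_k(\sigma)=\sqrt{\sigma^2+j_k^2}\int_0^1e^{-t\sigma}J_0(j_kt)\,dt.$$

Take the branch of the square root that is positive for $\sigma>0$. We show that $\operatorname{Re}q_k>0$ in the closed right half-plane, except at $\sigma=\pm ij_k$. Integration by parts shows that $q_k$ is bounded there. So it suffices to consider $\sigma=ih$ with $h\ge0$.

For $h>j_k$ the claim is (11). For $0\le h<j_k$, integrate the last identity of (6) along the curve $P_0=0$, starting from $x=y=ij_k/2$. This gives

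$$\operatorname{Re}q_k(ih)=2C_k\int_0^{j_k-h}\varpi(t)\sin(t+\theta_k)\,dt,\qquad\varpi(t)=\frac1{\sqrt{t(2j_k-t)}}.$$

The weight $\varpi$ decreases on $(0,j_k]$. It is therefore enough that the first positive arch of the sine outweighs the first negative one, since the later arches pair off. For $k=1$ there is no negative arch.

For $k\ge2$, put $t_0=\pi-\theta_k\in(2.35,2.41)$. The negative arch contributes at most $2\varpi(t_0)$ in absolute value. On $(0,t_0/4)$ we have $\varpi(t)\ge0.88\sqrt{t_0/t}\;\varpi(t_0)$ and $\sin(t+\theta_k)>0.67$. So the positive arch contributes at least

$$\big(1+\cos\theta_k+0.67\,(0.88-0.25)\,t_0\big)\varpi(t_0)>2\varpi(t_0).$$

This proves the claim.

At a critical point $q_k$ is purely imaginary. Hence $\operatorname{Re}\sigma<0$, unless $\kappa=0$ and $\sigma=\pm ij_k$. Consequently

$$|\tau|\ge R_*\qquad\text{for every }\tau\in\Sigma_\kappa.\tag{26}$$

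Equality occurs only for $\kappa=0$ and $x=y=\pm ij/2$, where the critical values are $\tau_*$ and $\bar\tau_*$.

### 6.2 Analytic continuation

We must also exclude singularities coming from infinity in $\mathbb C^2$. For this we verify Malgrange's condition (see [16] for polynomials). Let $\mathbf z=(x,y)$. If $\kappa$ stays bounded and $\Phi(\mathbf z)$ stays in a compact subset of $\mathbb C\setminus\{0\}$, then

$$|\mathbf z|\,|\nabla\Phi(\mathbf z)|\ge c\qquad\text{for large }|\mathbf z|.\tag{27}$$

Suppose instead that along some sequence $|\mathbf z|\to\infty$, $\Phi\to\tau\ne0$ and $|\mathbf z||\nabla\Phi|\to0$. By (6),

$$P_0=o(1/|\mathbf z|),\qquad P_1\to\tau,\qquad q+2i\kappa\to0.$$

Let $\nu^2=-4xy$ with $\operatorname{Re}\nu\ge0$. Then $P_0=e^{-\sigma}J_0(\nu)$ and $P_1=-\frac12e^{-\sigma}\nu J_1(\nu)$. Since $|\nu|\le\sqrt2|\mathbf z|$, it follows that $J_0(\nu)/J_1(\nu)\to0$.

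The ratio $J_1/J_0$ is bounded outside discs of any fixed radius around the zeros of $J_0$. Hence $\nu=j_k+o(1)$, with $k$ depending on the term of the sequence, and $e^{-\operatorname{Re}\sigma}=(|\tau|+o(1))/C_k$. Passing to a subsequence, there are two cases.

*Bounded $k$.* Then $\nu$ and $\operatorname{Re}\sigma$ are bounded, $|\sigma|\to\infty$, and $\Delta/\sigma\to\pm1$. Two integrations by parts in (7) give

$$q=\frac\Delta\sigma\big(1-e^{-\sigma}J_0(\nu)\big)+O(1/|\sigma|)\to\pm1.$$

*Unbounded $k$.* Then $\operatorname{Re}\sigma\to+\infty$. The Laplace transform of $J_0$ gives

$$q=\pm1-\Delta\int_1^\infty e^{-t\sigma}J_0(t\nu)\,dt.$$

Split $J_0$ into its two Hankel functions and integrate by parts once. The two pieces of the integral are $O(e^{-\operatorname{Re}\sigma}|\nu|^{-1/2}/|\sigma\mp i\nu|)$. Since $\Delta^2=(\sigma-i\nu)(\sigma+i\nu)$ and $|\sigma\pm i\nu|\ge1$, we have $|\Delta|/|\sigma\mp i\nu|\le\sqrt{1+2|\nu|}$. So again $q\to\pm1$.

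Both cases contradict $\operatorname{Re}q\to0$, which proves (27). The critical points are isolated, because $q_k$ is not constant. By (26) and (27), every disc contains only finitely many points of $\Sigma_\kappa$.

For $\tau>0$, the solutions of (23) form a smooth arc in the curve $\Phi=\tau$. It runs from $(0,\bar\gamma\tau)$ to $(\gamma\tau,0)$, the only points where this curve meets the axes. Since $dx\wedge dy=2\rho\,d\omega\wedge d\rho$, formula (24) can be written as a Gelfand–Leray period [17]:

$$Q(\tau)=\int_{\rm arc}\frac\Omega{d\Phi},\qquad\Omega=\frac{P_1}{xy}\,dx\wedge dy.\tag{28}$$

The form $\Omega$ is entire.

Consider any path in $\mathbb C\setminus(\Sigma_\kappa\cup\{0\})$ that starts on the positive axis. The vector field $\mathbf v=\overline{\nabla\Phi}/|\nabla\Phi|^2$ satisfies $d\Phi(\mathbf v)=1$. By (27), it has at most linear growth above the path. Near the two axes we replace it by $\partial_x/\partial_x\Phi$ and $\partial_y/\partial_y\Phi$, using a partition of unity. This changes it only on a compact set and makes it tangent to the axes.

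By Gronwall's inequality, the flow of $\dot\tau\,\mathbf v$ exists along the whole path. It transports the arc and keeps its ends on the axes.

The integral (28) over the transported arc is locally holomorphic in $\tau$. Indeed, its integral around a small loop equals, up to sign, the integral of $\Omega$ over the tube swept out by the arcs. This is zero by Stokes' theorem, because $\Omega$ is closed and restricts to zero on the axes. Morera's theorem then applies.

So $K$ continues analytically along every such path. It is holomorphic near zero by Theorem 1. Its radius of convergence $R(\kappa)$ therefore satisfies

$$R(\kappa)\ge\min_{\tau\in\Sigma_\kappa}|\tau|.\tag{29}$$

### 6.3 The nearest singularity

It remains to show that $\tau_*$ is a singularity of the branch defined by the series. Let $\kappa=0$ and

$$\mathcal U=\{\tau\ne0:\ 0\le\arg\tau\le\theta,\ \operatorname{Im}\tau\le\operatorname{Im}\tau_*\}.$$

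We claim that, for $x$ and $y$ on the same imaginary half-axis, $\Psi$ belongs to $\mathcal U$ only when $x=y=ij/2$. On the negative half-axis $\operatorname{Im}\Psi<0$. On the positive half-axis we use the notation of (10).

If $h\ge j$, then (12) gives $\operatorname{Im}\Psi\ge g(j)=\operatorname{Im}\tau_*$. Equality requires $h=j$ and $\ell=0$.

If $0<h<j$, consider $\operatorname{Im}(e^{-i\theta}\Psi)$. For $\ell=0$ it vanishes at $h=0$ and $h=j$. Its derivative $\frac12\cos(\theta+h)J_0(h)$ changes sign once, from plus to minus, so it is positive in between. It increases with $|\ell|$ by (10), because $\sin(\theta+th)$ and $J_0(t\nu)$ are positive for $0\le t\le1$. Thus $\Psi\notin\mathcal U$, and the claim follows.

By (13), the roots of $f(u)=\tau$ in the right half-plane satisfy $|u|\le C|\tau|(1+|\tau|)$. As $\tau$ moves in $\mathcal U\setminus\{\tau_*\}$, they can neither escape to infinity nor cross the imaginary axis. So (23) keeps exactly one root, which is simple, and (24) remains valid. For $\omega\ne0$ the root is still simple at $\tau=\tau_*$. Hence the part $|\omega|\ge\omega_0$ of the integral, for any fixed $\omega_0>0$, is holomorphic in $(\tau,\kappa)$ near $(\tau_*,0)$.

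Put $\rho_*=ij/2$. Near $(\rho,\omega,\kappa)=(\rho_*,0,0)$, the identities (6) give

$$\Phi=\tau_*+\frac{\tau_*}{\rho_*}(\rho-\rho_*)^2+\tau_*\rho_*\omega^2+2i\rho_*\kappa\omega+\text{terms of third order}.$$

The critical point is non-degenerate, so it persists for small $\kappa$. Its value is even in $\kappa$ by the symmetry $x\leftrightarrow y$, and equals

$$\tau_*(\kappa)=\tau_*+\frac{ij}{2\tau_*}\kappa^2+O(\kappa^4).\tag{30}$$

Apply the Morse lemma with parameters, first in $\rho$ and then in $\omega$. It gives holomorphic coordinates $\alpha(\rho,\omega,\kappa)$ and $\beta(\omega,\kappa)$ in which

$$\Phi=\tau_*(\kappa)\big[1+\rho_*(\beta^2-\alpha^2)\big].$$

For $\kappa=0$ their linear parts are $2(\rho-\rho_*)/j$ and $\omega$.

Let $\tau=(1-\epsilon)\tau_*(\kappa)$. Then $\alpha^2=\beta^2-2i\epsilon/j$. For $\kappa=0$, small $\epsilon>0$ and small real $\omega$, the principal square root has argument in a small neighbourhood of $[-\pi/4,0]$, and $|\beta|\le C|\alpha|$. It gives $\operatorname{Re}\rho>0$, so by uniqueness it is the root of (23). For small $\kappa$ the same branch is obtained by continuity, since the roots are simple along the segment from $0$ to $(1-\epsilon_0)\tau_*$, for any fixed small $\epsilon_0>0$.

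The part $|\omega|\le\omega_0$ of $Q$ is therefore

$$\int\frac{F(\alpha,\beta,\kappa)\,d\beta}{\sqrt{\beta^2-2i\epsilon/j}},$$

with $F$ holomorphic. Since $P=\tau_*$ and $\rho\,\partial_\rho\Phi=j\tau_*\alpha$ to leading order, $F(0,0,0)=2/j$. Expanding $F$ in powers of $\alpha$ and $\beta$ and integrating, we find

$$Q=-a(\epsilon,\kappa)\log\epsilon+\tilde a(\epsilon,\kappa),\qquad a(0,0)=\frac2j,\tag{31}$$

with $a$ and $\tilde a$ holomorphic near the origin. Hence $R(\kappa)\le|\tau_*(\kappa)|$ for small $\kappa$.

By (26) and (27), for small $\kappa$ the only points of $\Sigma_\kappa$ near the disc $|\tau|\le R_*$ are $\tau_*(\kappa)$ and its conjugate. So (29) is then an equality. For $\kappa=0$, the function $K$ continues across all other points of the circle $|\tau|=R_*$, and Darboux's method applies to (31). We have proved the following.

**Theorem 3.** *For a point scatterer with periodic boundary conditions:*

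*(a) $K$ continues analytically from the positive axis along every path that avoids $0$ and the discrete set (25).*

*(b) For every coupling, $R(\kappa)\ge\frac12jJ_1(j)$, with equality if and only if $\kappa=0$.*

*(c) For small $|\kappa|$,*
$$R(\kappa)=|\tau_*(\kappa)|=R_*\Big(1+\frac{j\sin2\theta}{2R_*^2}\,\kappa^2+O(\kappa^4)\Big).$$

*(d) For $\kappa=0$, the coefficient of $\tau^n$ in $K$ is*
$$\frac{2J_1(j)}{n\,R_*^{\,n}}\Big(\cos\big((n-1)\theta\big)+O(1/n)\Big).$$

The constants in (d), $J_1(j)=0.519\ldots$ and $\theta=0.736\ldots$, agree with those predicted in [8].

## 7 Conclusion

We have summed the diffractive-orbit expansion of the form factor for every impurity with finitely many channels. The main point is the inequality (13). It turns the inversion of a Laplace transform into the equation $u=\tau/w(u)$, which has a unique and simple solution in the right half-plane at every time. The resulting formula (22) shows that $K$ is analytic on the whole half-line, so the semiclassical series determines it at all times. For a point scatterer it reduces to the single integral (24).

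With periodic boundary conditions, the convergence of the series is limited only by the complex critical values (25). None of them is closer to the origin than $jJ_1(j)/2$, and this distance is attained for star graphs.

We have not proved that (29) is an equality for all couplings. For Dirichlet conditions and for anisotropic impurities, we have only the lower bound of Theorem 1 on the radius of convergence.

## Appendix

Here we show that the Taylor series of (22) is (4). By dilation invariance, (15) can be written as

$$V(s)=\mathcal T_2\big[e^{-s\Phi(X/s,Y/s)}-e^{-\Phi_0}\big].$$

The bracket is a smooth function of $1/s\in[0,1]$. By (13), it decays rapidly on the cones together with all its derivatives, uniformly in $s$. The asymptotic expansion of $V$ in powers of $1/s$ can therefore be computed term by term.

Expanding the integral over $\vartheta$ that led to (8), we get

$$\frac{x+y}2-\Psi(x,y)=\sum_{m,n\ge1}\binom{m+n-2}{m-1}\frac{(-x)^m(-y)^n}{m!\,n!}.$$

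Insert this in the exponential, and write the $p$-th power of the average over $B$ as an average over independent matrices $B_1,\dots,B_p$. The dependence on $X$ then leads to

$$\mathcal T\Big[e^{-\operatorname{tr}X\Gamma^{-1}}\prod_{i=1}^p\frac{(-\operatorname{tr}B_iX)^{m_i}}{m_i!}\Big].$$

This is the coefficient of $\prod t_i^{m_i}$ in $-\log\det(\Gamma^{-1}+\sum t_iB_i)$, namely $(-1)^m\mathcal R_{\mathbf m}/m$. The dependence on $Y$ gives the complex conjugate, with $\mathbf n$ in place of $\mathbf m$. Hence

$$V(s)\sim\sum_{p\ge1}\frac1{p!}\sum_{m_i,n_i\ge1}\frac{(-1)^{m+n}}{mn\,s^{m+n-p}}\big\langle\mathcal R_{\mathbf m}\overline{\mathcal R_{\mathbf n}}\big\rangle\prod_{i=1}^p\binom{m_i+n_i-2}{m_i-1}.$$

By Watson's lemma, the Taylor series of $\Lambda'$ is obtained by replacing $s^{-k}$ with $\tau^{k-1}/(k-1)!$. After multiplication by $\tau^2$, the terms with $p\ge2$ are those of (4). The terms with $p=1$ sum to $\langle|\operatorname{tr}(e^{-\tau\Gamma B}-1)|^2\rangle$. Together with the first three terms of (22), they give the first term of (4).
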